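\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{nota}[defn]{Notation}
\newtheorem{exa}[defn]{Example}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Out}{Out}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\HC}{\mathbb H^2_{\mathbb C}}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\nbd}{\mathcal N}
\renewcommand{\phi}{\varphi}

\title{A construction of spherical CR structures with lattice holonomy through necklaces and cyclic coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

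\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a cocompact lattice in $\PU(2,1)$ which is arithmetic or of Deligne--Mostow type, for instance the fundamental group of Hirzebruch's surface. We construct closed hyperbolic $3$-manifolds, fibering over the circle, which carry unbranched spherical CR structures with holonomy group exactly $\Gamma$. The number of these structures on a single manifold, with pairwise non-conjugate holonomies, grows at least exponentially with its volume.
\end{abstract}

\section{Introduction}

A \emph{spherical CR structure} on a $3$-manifold $M$ is an atlas with values in the boundary $\Sp$ of the complex hyperbolic plane $\HC$, whose changes of charts belong to $\PU(2,1)$ (see \cite{BS}). It determines a developing map and a holonomy representation $\pi_1(M)\to\PU(2,1)$. The structure is \emph{uniformizable} if $M$ is the quotient of an open subset of $\Sp$ by the holonomy group. Allowing the charts to ramify along curves gives the weaker notion of a \emph{branched} structure. A lattice acts minimally on $\Sp$, so a structure whose holonomy group is a lattice has a surjective developing map and cannot be uniformizable.

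The first closed hyperbolic $3$-manifolds with a spherical CR structure were found by Schwartz \cite{S1}, who later obtained infinitely many by Dehn surgery \cite{S2}. Deraux and Falbel uniformized the complement of the figure-eight knot \cite{DF}, and explicit families of Dehn fillings were uniformized by Acosta \cite{Ac} and recently by Ma and Xie \cite{MX}. All these structures come from groups with a non-empty domain of discontinuity. For holonomy groups whose limit set is the whole sphere, Falbel constructed a branched structure on the figure-eight knot complement \cite{F}.

The closest earlier work is that of Dashyan \cite{D}. From a Lefschetz fibration of Hirzebruch's surface $Y_1$ \cite{H}, he obtains closed hyperbolic surface bundles $M_\gamma$ and infinitely many non-conjugate representations $\rho_\gamma:\pi_1(M_\gamma)\to\pi_1(Y_1)\subset\PU(2,1)$. Their images have infinite index and full limit set. He suggests that they might be holonomies of branched structures, and that a generalization to the Deligne--Mostow lattices might lead to spherical CR structures.\bigskip

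We construct representations of closed hyperbolic surface bundle groups \emph{onto} $\pi_1(Y_1)$ which are holonomies of \emph{unbranched} structures. The construction applies to every cocompact arithmetic lattice and to every cocompact Deligne--Mostow lattice in $\PU(2,1)$. Let $\Gamma$ be one of these, and call \emph{$\Gamma$-manifold} a spherical CR manifold whose changes of charts belong to $\Gamma$.

The basic operation is to drill out of a $\Gamma$-manifold a copy of a handlebody $W\subset\Sp$, called a \emph{hole of type $W$}, and to glue in another $\Gamma$-manifold which looks like $W$ near a boundary component. In section \ref{secnecklace}, surface subgroups of $\Gamma$ are arranged in necklaces, in order to replace any solid torus by a manifold with incompressible boundary. Section \ref{secfilling} deduces replacements for handlebodies. They do contain incompressible tori, but all of these are unwrapped by one infinite cyclic covering.

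\begin{prop}
For every genus two handlebody $W\subset\Sp$, there are a compact irreducible $\Gamma$-manifold $X$, with incompressible boundary made of copies of $\partial W$, and a non-zero class in $H^1(X;\Z)$ which vanishes on $\partial X$ and on no subgroup $\Z^2$ of $\pi_1(X)$.
\end{prop}

Tori are removed by drilling further holes. Section \ref{secholes} shows that finitely many types of holes suffice for all manifolds at once.

\begin{prop}
There is a finite set of genus two handlebodies in $\Sp$ such that every compact connected $\Gamma$-manifold without boundary spheres becomes hyperbolic, with totally geodesic boundary, after drilling holes of these types.
\end{prop}

Each new hole has to be filled, and each filling brings new tori. Cyclic coverings are what stops this process. The covering of degree $d$ of $X$ has enough boundary to fill a number of holes proportional to $d$, whereas its tori are all removed by a number of holes which does not depend on $d$. For suitable degrees the two counts agree, and the pieces close up into a hyperbolic manifold (section \ref{secclosed}). In section \ref{secrep}, twisting the structure along some of the gluing surfaces produces the representations.

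\begin{thm}\label{main}
Let $\Gamma$ be a cocompact lattice in $\PU(2,1)$ which is arithmetic or commensurable with a Deligne--Mostow lattice, for instance $\Gamma=\pi_1(Y_1)$. There are a constant $c>0$ and closed hyperbolic $3$-manifolds $M$ of arbitrarily large volume, each fibering over the circle, such that $M$ carries at least $e^{c\vol(M)}$ unbranched spherical CR structures with the following properties.
\begin{enumerate}
\item The holonomy representation of each structure has image exactly $\Gamma$.
\item If $\rho$ and $\rho'$ are the holonomies of two different structures and $\Phi$ is any automorphism of $\pi_1(M)$, then $\rho$ and $\rho'\circ\Phi$ have different kernels. In particular they are not conjugate in $\PU(2,1)$.
\end{enumerate}
\end{thm}

The existence of many surjections from hyperbolic $3$-manifold groups onto $\Gamma$ already follows from the largeness of these groups \cite{A2}. The content of the theorem is that they can be realized by geometric structures. To our knowledge, no lattice was previously known to be the holonomy group of an unbranched structure on a closed hyperbolic $3$-manifold.

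Our manifolds are not the bundles $M_\gamma$, and we do not decide whether the representations $\rho_\gamma$ themselves are holonomies. The representations of theorem \ref{main} are not faithful, for reasons of cohomological dimension. Cocompactness is needed for the finiteness in section \ref{secholes}. The other assumption on $\Gamma$ serves only to produce necklaces.\bigskip

Several ingredients are borrowed. The gluing operation is the Klein--Maskit combination, whose version along spheres is the connected sum of \cite{BS,KP}. Necklaces go back to Antoine, and were used to build flat conformal structures by Gromov, Lawson and Thurston \cite{GLT} and by Kapovich \cite{K1}. Hyperbolicity is controlled by the results of Myers \cite{My}, and nested handlebodies with hyperbolic complement appear in the work of Souto and Stover \cite{SS}. The twist is a variant of bending. We also rely on theorems of Kahn, Labourie and Mozes \cite{KLM}, Agol \cite{A1,A2}, and Przytycki and Wise \cite{PW}. The facts about $3$-manifolds are collected in the appendix.

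\section{Necklaces of limit curves}\label{secnecklace}

This section sets up the gluing operation and constructs a replacement for an arbitrary solid torus of $\Sp$.

\subsection{Manifolds modelled on a lattice}

\begin{nota}
Throughout, $G=\PU(2,1)$ and $\Gamma$ is a cocompact lattice in $G$. We view $\HC$ as the unit ball of $\mathbb C^2$. All $3$-manifolds are orientable, submanifolds are tame, and corners are rounded. A \emph{handlebody} always has genus two, and $\nbd(\cdot)$ denotes a closed regular neighborhood.
\end{nota}

The group $\Gamma$ is finitely generated, and the pairs of fixed points of its loxodromic elements are dense in $\Sp\times\Sp$. Hence it moves any compact proper subset of $\Sp$ into any non-empty open set.

We identify $\Sp\setminus\{\infty\}$ with the Heisenberg group $\Heis$, that is $\R^3$ with the law
$$(x,y,z)\cdot(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
The left translations and the dilations $\delta_t(x,y,z)=(tx,ty,t^2z)$ belong to $G$.

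A \emph{$\Gamma$-manifold} is a $3$-manifold with an atlas in $\Sp$ whose changes of charts are locally given by elements of $\Gamma$. If there is a boundary, the atlas is defined on a slightly larger open manifold. A chart $\psi$ at a base point can be continued along any path. Along a loop $\alpha$ it comes back as $\rho(\alpha)\circ\psi$, which defines the holonomy $\rho$ with values in $\Gamma$.

\begin{defn}
Let $W\subset\Sp$ be a handlebody or a solid torus. A \emph{hole of type $W$} in a $\Gamma$-manifold is a subset of its interior which a chart identifies with $W$. \emph{Drilling} the hole means deleting its interior. A boundary component $\Sigma$ of a $\Gamma$-manifold is a \emph{boundary of type $W$} if a chart identifies a neighborhood of $\Sigma$ with a neighborhood of $\partial W$ in $W$.
\end{defn}

A drilled hole of type $W$ and a boundary of type $W$ are modelled on the two sides of $\partial W$ in $\Sp$. Gluing them therefore gives a $\Gamma$-manifold.

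\begin{rmk}\label{pushoff}
A hole is a regular neighborhood of a graph. So a path with endpoints outside the interiors of finitely many disjoint holes can be homotoped off these interiors, keeping its endpoints fixed. In particular drilling preserves connectedness.
\end{rmk}

\subsection{Existence of necklaces}

A \emph{limit curve} of $\Gamma$ is the limit set of a convex cocompact subgroup isomorphic to the fundamental group of a closed orientable surface of genus at least $2$. It is a topological circle, and the subgroup acts freely, properly and cocompactly on its complement. Commensurable lattices have the same limit curves. Two disjoint circles are called \emph{linked} if their linking number is not zero.

\begin{defn}
A \emph{necklace} in a solid torus $U\subset\Sp$ is a non-empty finite family of disjoint solid tori $T_i\subset\Int U$ with the following properties.
\begin{enumerate}
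\item[(N1)] Each $T_i$ is null-homotopic in $U$. The lifts of all the $T_i$ to the universal covering $\tilde U\simeq\mathbb D^2\times\R$ are the vertices of a connected graph, in which two lifts are adjacent when their cores are linked.
\item[(N2)] The interior of each $T_i$ contains a limit curve which is homotopic in $T_i$ to the core.
\end{enumerate}
The lattice $\Gamma$ is \emph{admissible} if every solid torus in $\Sp$ contains a necklace.
\end{defn}

\begin{rmk}\label{follow}
Let $\kappa:\R/\Z\to\Int U$ be a core of $U$, and let $\varepsilon$ be small compared with its distance to $\partial U$. A cyclic sequence of smooth circles $c_0,\dots,c_m=c_0$ \emph{follows} $\kappa$ if there are $t_0\le\dots\le t_m=t_0+1$ such that each set $c_k\cup c_{k+1}\cup\kappa([t_k,t_{k+1}])$ has Euclidean diameter less than $\varepsilon$.

Suppose moreover that any two of the circles are equal or disjoint, and that consecutive ones are equal or linked. Then thin tubular neighborhoods of the circles satisfy (N1). Indeed, the set above lies in the round ball of radius $\varepsilon$ about $\kappa(t_k)$. Lifting these balls along a lift of $\kappa$ arranges all the lifts of the circles in a bi-infinite sequence whose consecutive terms are equal or linked.
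\end{rmk}

Let $\eta:\mathbb P^1(\R)\to\Sp$ be the standard parametrization of the boundary of the real plane $\R^2\cap\HC$. The images of this circle under $G$ are the \emph{$\R$-circles}.

\begin{thm}[Kahn--Labourie--Mozes]\label{klm}
For every $\varepsilon>0$, there are $g\in G$ and a homeomorphism $\xi$ from $\mathbb P^1(\R)$ onto a limit curve of $\Gamma$ such that $|g^{-1}\xi(x)-\eta(x)|\le\varepsilon$ for all $x$.
\end{thm}

This is \cite[Theorem D]{KLM} for the $\mathfrak{sl}_2$-triple spanning $\mathfrak{so}(2,1)$, with the Sullivan condition applied to a single triple of points. That $\mathfrak{sl}_2$-triple is even and has compact centralizer. It satisfies the flip assumption, since the half-turn about a geodesic lies in the circle of rotations about it. In rank one, Anosov subgroups are convex cocompact.

\begin{prop}\label{admissible}
The lattice $\Gamma$ is admissible in each of the following cases:
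\begin{enumerate}
\item $\Gamma$ is arithmetic;
\item $\Gamma$ preserves a locally finite family of complex lines of $\HC$ whose union $\mathcal M$ is non-empty and connected.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $U$, $\kappa$ and $\varepsilon$ as in remark \ref{follow}. We are free to perturb $\kappa$.

\emph{First case.} Let $\mathcal S$ be the set of $g\in G$ such that $g\circ\eta$ is a uniform limit of parametrized limit curves. It is closed. It is invariant on the left under the commensurator of $\Gamma$, which permutes the limit curves. It is also non-empty: in theorem \ref{klm} we may multiply $g$ and $\xi$ by an element of $\Gamma$, so that $g$ stays in a compact set as the error tends to $0$. The commensurator of an arithmetic lattice is dense \cite{Bo}, hence $\mathcal S=G$. Thus every tubular neighborhood of an $\R$-circle satisfies (N2).

Assume that $\kappa$ avoids $\infty$, take an $\R$-circle $c\subset\Heis$, and put $c(t)=\kappa(t)\cdot\delta_\tau(c)$ with $\tau$ very small. Every $\R$-circle is linked with $\R$-circles arbitrarily close to it, because $\R^2\cap\Sp$ and $e^{i\theta}\R^2\cap\Sp$ are linked for small $\theta\neq0$. So for each $t$ there is an $\R$-circle close to $c(t)$ which is linked with $c(u)$ for all $u$ near $t$. By compactness, finitely many of these, alternating with circles $c(t_k)$, form a cyclic sequence which follows $\kappa$ and whose consecutive terms are linked. Moving each term by a small generic element of $G$ makes them pairwise disjoint. Remark \ref{follow} gives (N1).

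\emph{Second case.} By local finiteness and cocompactness, the stabilizer of each line of the family acts cocompactly on it. Its boundary is therefore a limit curve. For the same reason two lines of the family cannot be at distance zero without meeting, so distinct lines have disjoint boundaries. Two distinct lines which meet have linked boundaries, as one sees by moving their common point to the origin.

Only finitely many lines of the family have Euclidean diameter at least $\varepsilon/4$, since they all meet a fixed compact subset of $\HC$. Perturb $\kappa$ so that it avoids their boundaries. Every point of $\HC$ lies within some distance $R$ of $\mathcal M$. By connectedness and cocompactness, two points of $\mathcal M$ at distance at most $2R+1$ are joined in $\mathcal M$ by a path of bounded diameter, made of geodesic segments contained in lines of the family. Hence, for $r<1$, there is a loop made of such segments which follows the loop $r\kappa$ at a hyperbolic distance bounded independently of $r$.

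As $r\to1$, these loops converge uniformly to $\kappa$ for the Euclidean metric, so they eventually avoid the large lines. The boundaries of the successive lines along such a loop then form a sequence as in remark \ref{follow}.
\end{proof}

\begin{exa}\label{dm}
Let $\Gamma$ be a cocompact Deligne--Mostow lattice in $G$ \cite{DM,Mo}. The quotient $\Gamma\backslash\HC$ is a compactification of the affine variety of configurations of five distinct points in $\mathbb P^1$, taken up to a finite group of permutations. The preimage $\mathcal M$ of the locus where points collide is a locally finite union of mirrors of complex reflections.

Let $Y$ be the quotient of $\HC$ by a torsion-free subgroup of finite index, and let $D\subset Y$ be the image of $\mathcal M$. Then $Y\setminus D$ is finite over an affine variety, hence affine. So $Y$ is obtained from a neighborhood of $D$ by attaching handles of index at least $2$ \cite{AF}. Thus $D$ is connected and $\pi_1(D)\to\pi_1(Y)$ is onto, which means that $\mathcal M$ is connected. Hence $\Gamma$ is admissible, and so is every lattice commensurable with it.

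This applies to Hirzebruch's surface $Y=Y_1$, whose group has finite index in the lattice with five weights equal to $2/5$ \cite{YY}. Here $D$ is the ramification curve of the covering of the blown-up plane.
\end{exa}

From now on, $\Gamma$ is assumed to be admissible.

\subsection{A replacement for a solid torus}

\begin{lemma}\label{cap}
For every solid torus $U\subset\Sp$, there is a compact connected irreducible $\Gamma$-manifold $C$ whose boundary is a single incompressible torus of type $U$.
\end{lemma}

\begin{proof}
Take a necklace $(T_i)$ in $U$ and let $C_0=U\setminus\bigcup\Int T_i$.

A sphere in $C_0$ bounds a ball in $U$, which lifts to $\tilde U$. If the lifted ball contained a lift of some $T_i$, it would contain all of them by (N1), contradicting compactness. So $C_0$ is irreducible. A compressing disk for $\partial U$ in $C_0$ would be a meridian disk of $U$. One of its lifts would separate $\tilde U$, with lifts of the $T_i$ on both sides, again contradicting (N1). The tori $\partial T_i$ are incompressible too, because an irreducible manifold with a compressible boundary torus is a solid torus.

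Now let $T$ be one of the $T_i$. Let $\Lambda\subset\Int T$ be the limit curve given by (N2), with surface group $H$, and put $V=\Sp\setminus\Int T$. Since $H$ acts properly on $\Sp\setminus\Lambda$ and is residually finite, we may replace it by a subgroup of finite index for which the translates $hV$ are pairwise disjoint. Put
$$\tilde E=\Sp\setminus\Big(\Lambda\cup\bigcup_{h\in H}h(\Int V)\Big),\qquad E=H\backslash\tilde E.$$
Then $E$ is a compact connected $\Gamma$-manifold with a single boundary component, of type $T$.

Each $hV$ is connected and contains a circle linked with $\Lambda$. So $\Lambda$ and all the $hV$ lie on the same side of any sphere in the interior of $\tilde E$, and the other side is a ball in $\tilde E$. Thus $\tilde E$ is irreducible, and so is $E$. A compressing disk for $\partial E$ would lift to a meridian disk of $T$ disjoint from $\Lambda$, which (N2) forbids.

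Gluing these manifolds $E$ to $C_0$ along the incompressible tori $\partial T_i$ gives $C$.
\end{proof}

\section{A filling of a handlebody}\label{secfilling}

We now replace a handlebody by a manifold whose tori are all detected by one cohomology class. The term \emph{excellent} is defined in section \ref{appexcellent}.

\begin{prop}\label{filling}
For every handlebody $W\subset\Sp$, there is a compact connected irreducible $\Gamma$-manifold $X$, whose boundary is non-empty, incompressible and made of components of type $W$, with a primitive class $\phi\in H^1(X;\Z)$ such that
\begin{enumerate}
\item $\phi$ vanishes on $\partial X$,
\item $\phi$ vanishes on no subgroup of $\pi_1(X)$ isomorphic to $\Z^2$,
\item $\phi(\beta)\neq0$ for some loop $\beta$ with trivial holonomy.
\end{enumerate}
\end{prop}

\begin{proof}
By theorem \ref{myers}, there is a knot $K$, null-homotopic in $W$, such that $Z=W\setminus\Int U$ is excellent, where $U=\nbd(K)$. Let $\mu$ and $\lambda$ be the meridian and the preferred longitude of $K$ in $\Sp$. The linking number with $K$ is a morphism $\pi_1(Z)\to\Z$ which maps $\mu$ to $1$ and $\lambda$ to $0$. It vanishes on $\pi_1(\partial W)$, since $K$ is null-homologous in $W$.

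Identify $U$ topologically with an unknotted solid torus, so that $\lambda$ bounds a disk in the complementary solid torus $U'$. Let $J\subset\Int U$ be the closure of the $3$-braid $(\sigma_1\sigma_2^{-1})^2$, and let $Z'=U\setminus\Int\nbd(J)$. This braid is pseudo-Anosov, so $Z'$ is hyperbolic, hence excellent. Its closure is the figure-eight knot, so $U'\cup Z'$ is the exterior of that knot. In this exterior, $\mu$ is homotopic to the axis of the braid and represents three times a generator of homology.

Apply lemma \ref{cap} to the solid torus $\nbd(J)$, in its actual position in $W$, to get a manifold $C$. Put
$$W'=Z\cup Z'\cup C,\qquad N=U'\cup Z'\cup C.$$
The first is an irreducible $\Gamma$-manifold with one incompressible boundary component, of type $W$. The second is an auxiliary closed manifold, with no geometric structure. It is irreducible and contains the figure-eight knot exterior as a piece bounded by an incompressible torus. So it is mixed (section \ref{appfiber}), and $\mu$ is non-trivial in $\pi_1(N)$.

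By van Kampen's theorem, the linking number $\pi_1(Z)\to\Z=\pi_1(U')$ and the identity of $\pi_1(Z'\cup C)$ define a morphism
$$q:\pi_1(W')\to\pi_1(N).$$
It is trivial on $\pi_1(\partial W)$ and injective on $\pi_1(C)$. Lemma \ref{fiber} gives a normal subgroup $\pi'$ of finite index in $\pi_1(N)$ and a morphism $\theta:\pi'\to\Z$, whose kernel contains no $\Z^2$ and no conjugate of a non-trivial power of $\mu$. Let $X\to W'$ be the finite covering corresponding to $q^{-1}(\pi')$, and let $\phi=\theta\circ q$. Every component of $\partial X$ maps homeomorphically to $\partial W$, and the first property holds.

By lemma \ref{tori}, a subgroup $A\simeq\Z^2$ of $\pi_1(X)$ is conjugate in $\pi_1(W')$ into the group of one of the pieces $Z$, $Z'$, $C$. As $Z$ and $Z'$ are excellent, $A$ is conjugate into $\pi_1(C)$ or into $\pi_1(\partial U)$. In the first case $q(A)\simeq\Z^2$. In the second case $A$ contains a conjugate of a non-trivial power of $\mu$. In both cases $\phi(A)\neq0$.

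Finally, $\mu$ lies in $Z\subset\Sp$, so its holonomy is trivial. We take for $\beta$ a closed lift of a power of $\mu$, and divide $\phi$ by an integer to make it primitive.
\end{proof}

\begin{nota}
Let $X^{(d)}$ be the connected cyclic covering of $X$ defined by $\phi$ modulo $d$. It has $d$ times as many boundary components as $X$, all of type $W$. It again satisfies proposition \ref{filling}, with the pull-back of $\phi$ divided by $d$.
\end{nota}

\begin{cor}\label{plain}
There is a closed oriented incompressible surface $F\subset\Int X$, dual to $\phi$, whose components all have genus at least $2$. It has $d$ disjoint lifts to $X^{(d)}$. Cutting $X^{(d)}$ along one or more of these lifts gives irreducible pieces with incompressible boundary, whose fundamental groups contain no $\Z^2$.
\end{cor}

\begin{proof}
Since $\phi$ vanishes on $\partial X$, it is the intersection number with a closed oriented surface $F$. Compress $F$ until it is incompressible, and discard the spheres, which bound balls. A loop in $F$ can be pushed off $F$, so $\phi$ vanishes on it. By the second property of proposition \ref{filling}, no component is a torus.

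The covering $X^{(d)}$ is obtained by gluing cyclically $d$ copies of $X$ cut along $F$. The value of $\phi$ on the projection of a loop of $X^{(d)}$ is $d$ times the intersection number of that loop with any one lift of $F$. So $\phi$ vanishes on the groups of the pieces. These groups inject into $\pi_1(X)$, hence contain no $\Z^2$. Cutting along incompressible surfaces preserves irreducibility and incompressibility of the boundary.
\end{proof}

\section{A finite family of holes}\label{secholes}

This section makes an arbitrary $\Gamma$-manifold excellent by drilling holes taken from a fixed finite list. The holes are arranged along a periodic graph in the Heisenberg group.

Let $\Heis(\Z)=\Z^3$, and let $\mathcal G$ be the graph obtained by joining each point $(x,y,z)$ of $\Heis(\Z)$ by straight segments to
$$(x+1,y,z),\qquad(x,y+1,z+x),\qquad(x,y,z+1).$$
It is embedded in $\R^3$, as one sees by projecting to the $(x,y)$-plane. It is a Cayley graph, and it is invariant under $\Heis(\Z)$ because left translations are affine. A \emph{theta graph} is a graph made of two points joined by three arcs.

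\begin{lemma}\label{grid}
Let $\Theta$ be a theta graph in an open set $O\subset\Heis$. For infinitely many integers $\nu$, the graph $\Theta$ is ambient isotopic in $O$ to a subgraph of $\delta_{1/\nu}(\mathcal G)$, contained in a compact subset of $O$ which does not depend on $\nu$.
\end{lemma}

\begin{proof}
First isotope $\Theta$ into the $1$-skeleton of a fine Euclidean cubical grid with vertex set $\frac1m\Z^3$. For this, make it polygonal, with its arcs leaving the two vertices in coordinate directions, and replace the other segments by fine staircases.

Let $\nu$ be a large multiple of $m$. The edges of $\Theta$ parallel to the $x$-axis or to the $z$-axis already lie in $\delta_{1/\nu}(\mathcal G)$. Consider an edge from $(x,y,z)$ to $(x,y+\frac1m,z)$. In the vertical plane containing it, $\delta_{1/\nu}(\mathcal G)$ has vertical edges, and slanted edges with vector $(0,\frac1\nu,\frac x\nu)$. Replace the given edge by a path with the same endpoints, made of $\nu/m$ slanted edges joined by vertical segments. Let the first slanted edge and the intermediate ones start at height $z$, and let the last one end at height $z$.

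This path projects monotonically onto the given edge and stays within $|x|/\nu$ of it. It meets the vertical lines through its endpoints only at these endpoints. So it is isotopic to the edge inside a thin rectangle, without crossing the rest of the graph.
\end{proof}

\begin{lemma}\label{pattern}
There are finitely many handlebodies $R_1,\dots,R_a$ in $\Heis$ with the following property. Every theta graph $\Theta\subset\mathcal G$ has a regular neighborhood $\nbd(\Theta)$ which becomes excellent after removing the interiors of finitely many disjoint $\Heis(\Z)$-translates of the $R_b$, contained in its interior. Moreover $\nbd(\Theta)$ is a union of translates, by the vertices of $\Theta$, of subsets of a fixed compact set.
\end{lemma}

\begin{proof}
Choose a regular neighborhood of $\mathcal G$, with a $0$-handle for each vertex and a $1$-handle for each edge. Let $D_e$ be the middle disk of the $1$-handle of the edge $e$, and mark three small disjoint disks in its interior. Make all these choices invariant under $\Heis(\Z)$.

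Let $E$ be a set of two or three of the six edges at the origin. Let $B_E$ be the ball formed by the $0$-handle and the adjacent halves of the $1$-handles of $E$. By theorem \ref{myers} and remark \ref{graphs}, $B_E$ contains disjoint tripods, one for each $e\in E$, with feet at the centers of the marked disks of $D_e$, whose exterior $B_E'$ is excellent. Fix such tripods for each $E$, with regular neighborhoods meeting $\partial B_E$ in the marked disks.

At each vertex $v$ of $\Theta$, place the translate by $v$ of the ball $B_E$, where $vE$ is the set of edges of $\Theta$ at $v$. The union of these balls is $\nbd(\Theta)$. For each edge $e$ of $\Theta$, the two thickened tripods ending on $D_e$ form a handlebody. Up to translation, it depends only on the direction of $e$ and on the sets $E$ at its two ends. This gives the finite list $R_1,\dots,R_a$.

The complement of these handlebodies is obtained by gluing copies of the $B_E'$ along disks with three holes. The surface $\partial B_E'$ has genus $2|E|$. In it, the boundaries of the marked disks are non-separating, and $\partial D_e$ separates a part of genus $2$ from a part of genus $2|E|-2>0$. All these curves are therefore essential. Since $\partial B_E'$ is incompressible, so are the gluing surfaces and the closure of their complement in $\partial B_E'$. Lemma \ref{gluing} shows that the union is excellent.
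\end{proof}

\begin{prop}\label{holes}
There is a finite set $\mathcal W_0$ of handlebodies in $\Sp$ such that every compact connected $\Gamma$-manifold $P$, with no sphere in its boundary, becomes excellent after drilling finitely many disjoint holes whose types belong to $\mathcal W_0$.
\end{prop}

\begin{proof}
We first define $\mathcal W_0$. For each $b$, remove a boundary collar from $R_b$ to get a smaller handlebody $R_b'$. By isotopy extension, there is an open neighborhood $\mathcal U$ of the identity in $G$ such that, for all $u\in\mathcal U$ and all $b$, the handlebody $uR_b'$ is also the complement of a boundary collar in $R_b$. Since $\Gamma\backslash G$ is compact, there are finitely many $h_j\in G$ with $G=\bigcup_j\Gamma h_j\,\mathcal U^{-1}$. Let $\mathcal W_0$ be the set of all the $h_jR_b'$.

By theorem \ref{myers} and remark \ref{graphs}, $\Int P$ contains a null-homotopic theta graph $\Theta$ with excellent exterior. The holonomy is trivial on $\Theta$, so a chart extends to a local diffeomorphism from a neighborhood of $\Theta$ to $\Sp$. After a small generic isotopy of $\Theta$, this map is injective on $\Theta$ and its restriction to $\Theta$ avoids $\infty$. It then identifies a smaller neighborhood of $\Theta$ with an open subset $O$ of $\Heis$.

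By lemma \ref{grid}, we may assume that $\Theta\subset\delta_{1/\nu}(\mathcal G)$, with $\nu$ as large as we wish. Apply lemma \ref{pattern} and dilate by $\delta_{1/\nu}$. For $\nu$ large we get a regular neighborhood $\nbd(\Theta)\subset O$, containing disjoint handlebodies of the form $gR_b$ with $g\in G$, whose complement in $\nbd(\Theta)$ is excellent. By lemma \ref{gluing}, applied along $\partial\nbd(\Theta)$, their complement in $P$ is excellent.

For each of these handlebodies, write $g=\gamma h_ju^{-1}$ with $\gamma\in\Gamma$ and $u\in\mathcal U$. Then $guR_b'=\gamma h_jR_b'$ is a hole of type $h_jR_b'$. It differs from $gR_b$ by a collar, so drilling it instead gives a homeomorphic manifold.
\end{proof}

\section{A closed hyperbolic manifold}\label{secclosed}

The pieces are now assembled. Some of the holes are chosen in such a way that the structure can later be modified around them.

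\subsection{Twisting collars}

\begin{defn}\label{twist}
Let $s\in\Gamma$. A \emph{twisting pair} for $s$ consists of handlebodies $W\subset\Int W^+$ in $\Sp$, such that $A=W^+\setminus\Int W$ is a boundary collar of $W^+$, together with a diffeomorphism $f$ of $W^+$ which is the identity near $\partial W^+$ and equals $s$ near $W$. We call $A$ a \emph{twisting collar} for $s$, and $\partial W^+$ its \emph{outer boundary}.
\end{defn}

Suppose that a chart identifies a subset of a $\Gamma$-manifold with $A$. \emph{Twisting} the structure means using $f|_A$ as a chart on this subset, in place of the inclusion $A\to\Sp$. Near $\partial A$ the new chart differs from the old one by $1$ or by $s$. So we get a new structure of $\Gamma$-manifold on the same manifold. A chart continued across $A$, starting from the inclusion on the outer boundary, now comes out composed with $s$. The same operation can be carried out on any component of the preimage of $A$ in a covering.

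\begin{lemma}\label{generators}
For every non-empty open set $B\subset\Sp$, the group $\Gamma$ is generated by finitely many loxodromic elements, each of which has a twisting pair contained in $B$.
\end{lemma}

\begin{proof}
Two points of $\Sp$ lie on the boundary of a unique complex line, which is a Euclidean circle. Choose a small open ball $B'\subset B$ such that, for any two points of $B'$, the shorter arc of this circle lies in $B$.

Let $s$ be loxodromic with both fixed points in $B'$. It is conjugate in $G$ to a dilation composed with a rotation about the vertical axis, so it is the time-one map of a flow $s^t$. The complement of the fixed points is diffeomorphic to $\mathbb S^2\times\R$, with the flow acting by translation, and the shorter arc between the fixed points is an orbit. The compact set $\Sp\setminus B$ misses this orbit. It therefore lies in the interior of $\Pi^+\times[-l,l]$, for some $l$ and some pair of pants $\Pi^+\subset\mathbb S^2$. Let $\Pi$ be a slightly larger pair of pants, and put
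$$W^+=\Sp\setminus\Int\big(\Pi^+\times[-l,l]\big),\qquad W=\Sp\setminus\Int\big(\Pi\times[-l-2,l+2]\big).$$
Each of these consists of two balls joined by three tubes, they differ by a collar, and $W^+\subset B$. Since $s^tW\subset\Int W^+$ for $0\le t\le1$, cutting off the flow near $\partial W^+$ gives $f$.

It remains to show that the subgroup $\Gamma_0$ generated by these elements $s$ is $\Gamma$, for then finitely many of them suffice. Suppose that $a\in\Gamma$ satisfies $aB'\cap B'\neq\emptyset$. Choose a loxodromic $b\in\Gamma$ with attracting point $b^+\in B'\cap a^{-1}B'$ and repelling point $b^-\in B'$, such that $ab^+\neq b^-$. For $k$ large, $ab^k$ is loxodromic with fixed points close to $ab^+$ and $b^-$. So $b$ and $ab^k$ belong to $\Gamma_0$, and hence so does $a$.

We conclude by an argument of Macbeath \cite{Mac}. The open sets $a\Gamma_0B'$, indexed by the cosets $a\Gamma_0$, are pairwise disjoint by the above, and they cover $\Sp$. Since $\Sp$ is connected, there is only one coset.
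\end{proof}

\subsection{Assembling the pieces}

\begin{prop}\label{assembly}
There are loxodromic generators $s_1,\dots,s_r$ of $\Gamma$, a closed connected $\Gamma$-manifold $M_0$ admitting a hyperbolic metric, and disjoint subsets $A_1,\dots,A_r$ of $M_0$ with the following properties, where $M_0^\circ=M_0\setminus\bigcup\Int A_i$.
\begin{enumerate}
\item $M_0^\circ$ is connected.
\item A chart $\psi_i$ identifies $A_i$ with a twisting collar for $s_i$. There is a chart $\psi$ at a base point of $M_0^\circ$ which, for each $i$, continues to $\psi_i$ along a path in $M_0^\circ$ ending on the outer boundary of $A_i$.
\item There are a class $\chi\in H^1(M_0;\Z)$ vanishing on every $A_i$, and a loop $\beta$ in $M_0^\circ$ with trivial holonomy, such that $\chi(\beta)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Placing the generators.} Apply proposition \ref{filling} to any handlebody $W_*$, obtaining $X_*$, $\phi_*$ and $\beta_*$. Close up $X_*$ by gluing a copy of $\Sp\setminus\Int W_*$ to each boundary component. The class $\phi_*$, being dual to a closed surface, extends to this closed $\Gamma$-manifold. Let $B$ be an open ball in one of the added copies, and base $\beta_*$ in $B$. Lemma \ref{generators} gives generators $s_1,\dots,s_r$ with twisting pairs $(W_i,W_i^+)$ in $B$.

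These pairs may overlap, so we put them on different sheets. Let $N_0$ be the cyclic covering of the closed manifold defined by $\phi_*$ modulo an integer which is at least $r$ and coprime to $\phi_*(\beta_*)$. Choose distinct lifts $B_1,\dots,B_r$ of $B$. They are joined by lifts of powers of $\beta_*$. As $\beta_*$ has trivial holonomy, the chart $B_1\to B$ continues along these paths to the charts $B_i\to B$. Place a hole of type $W_i^+$ in $B_i$.

\emph{The pieces.} Let $\mathcal W=\mathcal W_0\cup\{W_1,\dots,W_r\}$. For each $W\in\mathcal W$, take $X_W$ and $F_W$ as in proposition \ref{filling} and corollary \ref{plain}. After replacing the $X_W$ by cyclic coverings, we may assume that they all have the same number $n$ of boundary components.

Drill from $N_0$ the holes $W_i^+$, together with $n$ \emph{spare} holes of each type $W\in\mathcal W$. There is room for the latter, since $\Gamma$ moves any handlebody into any ball. Drill further holes, by proposition \ref{holes}, to make the result excellent. Then put back the collars $A_i=W_i^+\setminus\Int W_i$, which does not change the topology. This gives an excellent manifold $P_0$, obtained from $N_0$ by drilling holes with types in $\mathcal W$.

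For each $W$, choose a product neighborhood $F_W\times[0,1]$ in $\Int X_W$. Apply proposition \ref{holes} to each of its components, and call $L_W$ the resulting union of excellent manifolds.

\emph{The count.} For $W\in\mathcal W$, let $m_W$ be the total number of holes of type $W$ drilled in $P_0$ and in all the $L_{W'}$, $W'\in\mathcal W$. The spare holes ensure that $m_W\ge n$. The cyclic covering of degree $m_W$ of $X_W$ contains $m_W$ copies of $F_W\times[0,1]$. Replace exactly $n$ of them by copies of $L_W$, and call the resulting connected manifold $\widehat X_W$.

Take $n$ copies of $P_0$, and one copy of $\widehat X_W$ for each $W\in\mathcal W$. This collection contains $n$ copies of $P_0$ and of each $L_{W'}$, so it has $nm_W$ drilled holes of type $W$. It also has $nm_W$ boundaries of type $W$, all belonging to $\widehat X_W$. Glue the holes to these boundaries by any bijection, for each $W$. The result is a closed $\Gamma$-manifold $M_0$.

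\emph{The three properties.} We take the collars $A_i$ in the first copy of $P_0$. Every copy of $P_0$ is attached to every $\widehat X_W$ along spare holes, so $M_0$ and $M_0^\circ$ are connected. The second property follows from the choice of the $B_i$ and remark \ref{pushoff}.

For the third, fix $W$ and let $\chi$ be the intersection number with one of the copies of $F_W\times\{0\}$ in $\widehat X_W$. This closed surface is disjoint from the $A_i$. Lift the $m_W$-th power of the loop given by proposition \ref{filling} to the cyclic covering of $X_W$, and push it off the holes. The resulting loop $\beta$ has trivial holonomy, and $\chi(\beta)\neq0$.

\emph{Hyperbolicity.} Cut $M_0$ along the boundaries of all the holes and along the copies of $F_W\times\{0,1\}$ which bound the copies of $L_W$. These surfaces have genus at least $2$. The pieces are the copies of $P_0$, the components of the copies of $L_W$, and pieces as in corollary \ref{plain}. All are irreducible with incompressible boundary. None of their groups contains $\Z^2$: this is corollary \ref{plain} for the last kind, and the others are excellent with no boundary torus. Every cutting surface has an excellent piece on at least one side. By lemma \ref{tori}, $M_0$ is Haken and $\pi_1(M_0)$ contains no $\Z^2$. So $M_0$ is hyperbolic, by theorem \ref{thurston}.
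\end{proof}

\section{Representations of 3-manifold groups}\label{secrep}

By proposition \ref{admissible} and example \ref{dm}, theorem \ref{main} is a consequence of the following statement.

\begin{thm}
Let $\Gamma$ be an admissible cocompact lattice in $\PU(2,1)$. There are a closed hyperbolic $3$-manifold $M_1$ fibering over the circle and a constant $c>0$ such that, for every large prime $p$, some cyclic covering $M_p\to M_1$ of degree $p$ carries at least $e^{c\vol(M_p)}$ spherical CR structures with the following properties. Their holonomies have image $\Gamma$, and no automorphism of $\pi_1(M_p)$ maps the kernel of one of them to the kernel of another.
\end{thm}

\begin{proof}
Take $M_0$ as in proposition \ref{assembly}. By Agol's theorem \cite[Theorem 9.2]{A2}, it has a finite connected covering $M_1$ which fibers over the circle. Lift the base point, the chart $\psi$, and the $r$ paths of the second property. Let $A_i'$ be the component of the preimage of $A_i$ on which the $i$-th lifted path ends.

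The manifold $M_1^\circ=M_1\setminus\bigcup\Int A_i'$ is connected. Indeed, finitely many disjoint closed connected oriented surfaces in a closed connected oriented $3$-manifold have connected complement if and only if their classes are independent in rational homology. The classes of the $A_i$ are thus independent, and the classes of the $A_i'$ project to non-zero multiples of them.

For each $i$, let $\alpha_i$ be a based loop which follows the $i$-th lifted path, crosses $A_i'$ once, and returns within $M_1^\circ$. Let $h_i\in\Gamma$ be its holonomy. Let $\beta_1$ be a closed lift of a power of $\beta$, joined to the base point within $M_1^\circ$, and let $\chi_1$ be the pull-back of $\chi$. Then $\beta_1$ has trivial holonomy, $\chi_1(\beta_1)\neq0$, and $\chi_1$ vanishes on each $A_i'$.

Let $p\ge3$ be a prime not dividing $\chi_1(\beta_1)$, and let $M_p$ be the cyclic covering defined by $\chi_1$ modulo $p$. It is connected and hyperbolic, and it fibers over the circle. Each $A_i'$ has $p$ lifts. For $0\le k<p$, choose an integer $l$ such that $\beta_1^k\alpha_i\beta_1^l$ lifts to a loop $\alpha_{i,k}$ at the base point of $M_p$. Among all the lifts of $A_1',\dots,A_r'$, this loop crosses exactly one, which we call $A_{i,k}$. The $A_{i,k}$ are pairwise distinct, since the lifts of the $\beta_1^k$ end at different points.

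For a subset $I$ of $\{1,\dots,r\}\times\{0,\dots,p-1\}$, twist the structure of $M_p$ in the collars $A_{i,k}$ with $(i,k)\in I$. Let $\rho_I:\pi_1(M_p)\to\Gamma$ be the new holonomy, computed from the chart $\psi$. When $\psi$ is continued along $\alpha_{i,k}$, it reaches the outer boundary of $A_{i,k}$ as the lift of $\psi_i$, because $\beta_1$ has trivial holonomy and avoids the collars. Therefore
$$\rho_I(\alpha_{i,k})=\begin{cases}s_ih_i&\text{if }(i,k)\in I,\\ h_i&\text{otherwise.}\end{cases}$$

Consider the $2^{r(p-2)}$ subsets $I$ which, for every $i$, contain $(i,1)$ and do not contain $(i,0)$. For each of them,
$$\rho_I\big(\alpha_{i,1}\alpha_{i,0}^{-1}\big)=s_i\qquad(1\le i\le r),$$
so $\rho_I$ is onto $\Gamma$. If $\rho_I$ and $\rho_{I'}$ have the same kernel, they differ by an automorphism of $\Gamma$. This automorphism fixes every $s_i$, so it is the identity. Then $\rho_I=\rho_{I'}$, and $I=I'$ because $s_i\neq1$. The $2^{r(p-2)}$ kernels are thus pairwise distinct.

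The automorphisms of $\pi_1(M_p)$ act on its normal subgroups through $\Out(\pi_1(M_p))$, which is the isometry group of $M_p$ by Mostow rigidity. Its order is at most $\vol(M_p)/v_0$, where $v_0>0$ is a lower bound for the volumes of hyperbolic $3$-orbifolds, given by the Kazhdan--Margulis theorem. The kernels therefore lie in at least
$$\frac{2^{r(p-2)}\,v_0}{p\,\vol(M_1)}$$
different orbits. Since $\vol(M_p)=p\vol(M_1)$, this number exceeds $e^{c\vol(M_p)}$ for $p$ large, with $c=\log2/(2\vol(M_1))$. We keep one structure for each orbit.
\end{proof}

\section{Appendix}

\subsection{Excellent manifolds}\label{appexcellent}

Following Myers \cite{My}, a compact connected orientable $3$-manifold with non-empty boundary is \emph{excellent} if it is irreducible, has incompressible boundary, is not a ball, and if every properly embedded incompressible annulus or torus in it is parallel to the boundary.

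\begin{thm}[{Myers \cite[Theorem 1.1]{My}}]\label{myers}
Let $P$ be a compact connected orientable $3$-manifold and $J$ a non-empty compact properly embedded $1$-manifold which meets every sphere of $\partial P$ in at least two points. Then $J$ is homotopic, relative to its boundary, to a $1$-manifold with excellent exterior.
\end{thm}

\begin{rmk}\label{graphs}
The theorem extends to graphs with trivalent vertices in $\Int P$ and univalent vertices on $\partial P$. It suffices to remove a small ball around each trivalent vertex and to apply it to the remaining arcs.
\end{rmk}

\begin{lemma}[{Myers \cite[Lemma 2.1]{My}}]\label{gluing}
Let $P'$ be obtained by cutting a compact connected $3$-manifold $P$ along a compact, properly embedded, two-sided surface $S$, and let $S'\subset\partial P'$ be the union of the two copies of $S$. Suppose that every component of $P'$ is excellent, that $S'$ and the closure of $\partial P'\setminus S'$ are incompressible in $P'$, and that every component of $S$ has negative Euler characteristic. Then $P$ is excellent.
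\end{lemma}

\begin{thm}[Thurston, see \cite{T,K2}]\label{thurston}
A closed orientable Haken $3$-manifold whose fundamental group contains no $\Z^2$ is hyperbolic. A compact connected orientable $3$-manifold with non-empty boundary is excellent if and only if, once its boundary tori are removed, it has a complete hyperbolic metric of finite volume with totally geodesic boundary.
\end{thm}

In an excellent manifold, every subgroup $\Z^2$ is thus conjugate into the group of a boundary torus. Moreover, two distinct boundary components of the universal covering correspond to disjoint geodesic planes or horospheres, and their stabilizers intersect trivially.

\begin{lemma}\label{tori}
Let a compact connected orientable $3$-manifold $P$ be cut, along disjoint closed orientable surfaces of positive genus, into irreducible pieces with incompressible boundary. Then $P$ is irreducible, its boundary is incompressible, and the groups of the pieces inject into $\pi_1(P)$. If every cutting surface has an excellent piece on at least one side, then every subgroup $\Z^2$ of $\pi_1(P)$ is conjugate into the group of a piece.
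\end{lemma}

\begin{proof}
The first assertions follow from the usual innermost disk argument and the loop theorem. For the last one, consider the action of $\pi_1(P)$ on the Bass--Serre tree of the decomposition. A non-trivial element cannot fix two distinct edges at a vertex corresponding to an excellent piece. Every edge has such an endpoint, so no non-trivial element fixes a segment of three edges. If a subgroup $\Z^2$ fixed no vertex, it would act by translations on a line, and the non-trivial kernel of this action would fix the line pointwise.
\end{proof}

\subsection{Virtual fibrations}\label{appfiber}

A closed orientable irreducible $3$-manifold is \emph{mixed} if it is neither hyperbolic nor a graph manifold. Przytycki and Wise proved that such a manifold has a finite covering which fibers over the circle, and that its group has a subgroup of finite index which embeds in a right-angled Artin group \cite[Theorem 1.1 and Corollary 1.3]{PW}. By \cite[Theorem 2.2]{A1}, its group then contains a decreasing chain of subgroups of finite index $\pi^0\supset\pi^1\supset\cdots$, with trivial intersection, such that $\pi^{i+1}$ contains the kernel of $\pi^i\to H_1(\pi^i;\mathbb Q)$.

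\begin{lemma}\label{fiber}
Let $N$ be a closed mixed $3$-manifold and $\mu$ a non-trivial element of $\pi_1(N)$. There are a normal subgroup $\pi'$ of finite index in $\pi_1(N)$ and a morphism $\theta:\pi'\to\Z$ whose kernel contains no subgroup $\Z^2$ and no conjugate of a non-trivial power of $\mu$.
\end{lemma}

\begin{proof}
The group $\pi_1(N)$ is torsion-free, so some power of $\mu$ belongs to $\pi^i\setminus\pi^{i+1}$ for some $i$. This power is non-zero in $H_1(\pi^i;\mathbb Q)$. Choose a normal subgroup $\pi'$ of finite index in $\pi_1(N)$, contained in $\pi^i$ and in the group of a fibered covering. Let $\mu^b$ be the smallest positive power of $\mu$ lying in $\pi'$. It is non-zero in $H_1(\pi';\mathbb Q)$, since its image in $H_1(\pi^i;\mathbb Q)$ is non-zero. Its conjugates under $\pi_1(N)$ therefore give finitely many classes in $H_1(\pi';\mathbb Q)$, all non-zero.

The classes of non-singular closed $1$-forms on the covering corresponding to $\pi'$ form a non-empty open cone in $H^1(\pi';\R)$, and the integral ones come from fibrations over the circle \cite{Ti}. Choose an integral class $\theta$ in this cone which vanishes on none of the finitely many classes above. Every conjugate of a non-trivial power of $\mu$ which lies in $\pi'$ is a power of a conjugate of $\mu^b$, so it is not in the kernel of $\theta$. That kernel is the group of a closed orientable surface. The surface is not a torus, because a mixed manifold is not covered by a torus bundle. So the kernel contains no $\Z^2$.
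\end{proof}

\end{document}
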